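\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\AF}{\mathbb A}

\title[Minimal hypersurfaces in characteristic $p$]{On the minimal hypersurfaces through the hyperplane section of an integral curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X\subset\PP^n$ be the generic hyperplane section of a nondegenerate integral curve of degree $d$, in any characteristic $p$, and let $s$ be the least degree of a hypersurface containing $X$. For $n=2$ Bonacini showed that the general curve of degree $s$ through $X$ is irreducible. We extend this to all $n$. We then prove that \emph{every} hypersurface of degree $s$ through $X$ is irreducible if and only if $d\ge\binom{n+s-1}{n}+n$, unless $X$ is a projection of a finite affine or projective space. For $p\ne2$ we find exactly the degrees of the space curves having a reducible minimal curve through their plane section.
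\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}

Let $C\subset\PP^{n+1}_k$, $n\ge2$, be a nondegenerate integral curve of degree $d$ over an algebraically closed field of characteristic $p\ge0$, and let $X$ be its generic hyperplane section. We call \emph{minimal} the hypersurfaces of least degree $s$ containing $X$. If $p=0$, then $X$ is in uniform position by a theorem of Harris \cite{Harris}. For $n=2$ it follows that all the minimal curves are irreducible, except when $d=\binom{s+1}{2}$ or $d=\binom{s+1}{2}+1$ (see \cite[Theorem 3.4]{GM} and \cite[Remark 1.2]{MR}).

For $p>0$ uniform position can fail, as Rathmann \cite{Rath} showed. His work and that of Kadets \cite{Kad} give uniform position for most curves that are not strange. For an arbitrary integral curve in $\PP^3$, Bonacini \cite{Bon} proves that the \emph{general} minimal curve is irreducible. This leaves open what happens in higher dimension, and whether the full statement of characteristic 0, about \emph{every} minimal curve, survives.

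In \S4 we treat both questions. We first show by a short argument, independent of \cite{Bon}, that for all $n$ the general minimal hypersurface is irreducible and smooth along $X$ (Theorem \ref{T:general}). Our main result is Theorem \ref{T:every}: unless $X$ is a linear projection of some $\PP^m(\FF_q)$ or $\AF^m(\FF_q)$, every minimal hypersurface is irreducible if and only if
\[
d\ge\binom{n+s-1}{n}+n.
\]
The exception is necessary for every $n$ and every $p>0$, and there is no sporadic one. The proof uses the classification of finite simple groups and a study of the ramification of strange curves, carried out in \S3.

In \S5 we examine the exceptional sections for $n=2$. We prove that for $p\neq2$ the degrees of the curves with a reducible minimal curve are precisely
\[
\binom{j+1}{2},\qquad \binom{j+1}{2}+1,\qquad q^2,\qquad \frac{q^{2a+1}-1}{q-1},
\]
where $j\ge2$, $a\ge1$ and $q>1$ is a power of $p$. For $p=2$ the same holds, except that we do not decide the degrees $2^{2a+1}\ge32$.

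\section{Preliminaries and notation}

Let $\tilde C$ be the normalization of $C$ and $K$ the function field of the dual of $\PP^{n+1}$. Let $H\cong\PP^n_{\bar K}$ be the generic hyperplane. Then $X=C\cap H$ consists of $d$ distinct smooth points of $C$, separable over $K$, which span $H$. Hence $s\ge2$. Minimal hypersurfaces are reduced, and $d\ge\binom{n+s-1}{n}$. Our statements on their irreducibility are constructible in $H$, so they also hold for a general hyperplane defined over $k$.

The group $\operatorname{Aut}(\bar K/K)$ permutes $X$ through the \emph{monodromy group} $G\subset S_d$. It also acts on the hypersurfaces of $H$. So, if $B\subset X$ lies on a hypersurface of some degree, the same is true of $gB$ for all $g\in G$. We denote by $\varphi$ the largest number of fixed points of an element $g\ne1$ of $G$. The following is standard (cf.\ \cite{Rath}).

\begin{lemma}\label{L:trans}
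Let $j\le n+1$. Then $G$ is transitive on the ordered $j$-tuples $(P_1,\dots,P_j)$ of linearly independent points of $X$. Each of them is a generic point of $C^j$, and $K(P_1,\dots,P_j)$ is purely transcendental over $k(P_1,\dots,P_j)$. In particular $G$ is $2$-transitive.
\end{lemma}
\begin{proof}
The pairs formed by an independent $j$-tuple of points of $C$ and a hyperplane through it form a $\PP^{n+1-j}$-bundle over an open subset of $C^j$. This is an integral variety of dimension $n+1$, and the tuples in the statement are its geometric points over $H$.
\end{proof}

\begin{definition}
We say that $X$ is a \emph{projected finite space} if $p>0$ and, for some power $q$ of $p$ and some $m$, a linear projection $\PP^m_{\bar K}\dashrightarrow H$ maps $\PP^m(\FF_q)$ or $\AF^m(\FF_q)$ bijectively onto $X$.
\end{definition}

\begin{example}[cf.\ {\cite[Example 1.2]{Rath}}]\label{E:Rath}
Let $C$ be parametrized by $(1:t:t^q:\dots:t^{q^n})$. Then $X=\AF^n(\FF_q)$ in suitable coordinates, so $d=q^n$ and $s=q$. A union of $q$ parallel hyperplanes is a reducible minimal hypersurface, although $d\ge\binom{n+s-1}{n}+n$ for $q\ge3$. (For $n=2$ this corrects the last assertion of the example in \cite[\S2]{Bon}.)
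\end{example}

We now collect the results that we shall quote. Recall that $C$ is \emph{strange} if its tangent lines at the smooth points have a common point.

\begin{theorem}[Bertini--Krull, {\cite[Theorem 37]{Sch}}]\label{T:BK}
Let $F_0,\dots,F_l$ be forms of the same degree with no common factor over an algebraically closed field. If their general linear combination is reducible, then either they are all $p$-th powers, or $F_i=\phi_i(U,V)$ for two forms $U,V$ of the same degree and binary forms $\phi_i$ of degree at least $2$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{Kad}}]\label{T:Kad}
If $C$ is not strange, then either $G\supset A_d$, or $n=2$ and $C$ lies on a quadric.
\end{theorem}

\begin{theorem}[{\cite{Kan}}]\label{T:Kan}
A finite simple matroid of rank at least $3$ whose automorphism group is transitive on ordered bases is uniform, or a truncation of a projective or affine geometry, or the matroid of one of the Steiner systems $S(3,6,22)$, $S(4,7,23)$, $S(5,8,24)$, or that of the Hermitian unital with $65$ points.
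\end{theorem}

\begin{theorem}\label{T:emb}
Let $L$ be a field.
\begin{enumerate}
\item \emph{(\cite{Fau})} An injective map $\PP^m(\FF_q)\to\PP^n(L)$ which preserves collinearity, and whose image is not in a line, is induced by a map which is semilinear for an embedding $\FF_q\to L$.
\item \emph{(\cite{GSV})} Every embedding of the Hermitian unital with $65$ points in $\PP^2(L)$ is the standard one. In particular its image lies on a quintic.
\end{enumerate}
\end{theorem}

We also need the list of $3$-transitive groups (see \cite[\S\S7.3--7.4]{Cam}). If such a group of degree $d$ does not contain $A_d$, then it is contained in $\mathrm{AGL}_m(2)$ with $d=2^m$, or in $\mathrm{P\Gamma L}_2(q)$ with $d=q+1$ and $q$ any prime power, or it is one of $M_{11}$ (with $d=11,12$), $M_{12}$, $M_{22}$, $M_{22}.2$, $M_{23}$, $M_{24}$. It can be $4$-transitive only for $d=11,12,23,24$.

For the Mathieu groups (see \cite[Ch.\ 10]{CS}) one has $\varphi\le4$ if $d=12$, $\varphi=d-16$ for $M_{22},M_{23},M_{24}$, and $\varphi=8$ for $M_{22}.2$. The group $M_{24}$ is $5$-transitive and preserves $S(5,8,24)$, whose blocks are called octads. The pointwise stabilizer of five points has two further orbits: the rest of their octad, and its complement. If an element has exactly eight fixed points, they form an octad.

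The next fact is well known; we include a proof.

\begin{lemma}\label{L:Witt}
The matroids of $S(3,6,22)$, $S(4,7,23)$ and $S(5,8,24)$ are not representable over any field.
\end{lemma}
\begin{proof}
The first is a contraction of the others. Suppose that it is represented by $22$ points of $\PP^3$, and take five of them, no four coplanar, as the standard frame. From each coordinate point the other $21$ points project to a plane of order $4$ containing the standard frame, which is $\PP^2(\FF_4)$ by Theorem \ref{T:emb}(1). So all the points lie in $\PP^3(\FF_4)$. The $21$ rational lines through any one of them are secants, hence every rational plane contains $0$ or $6$ of the points. There are $357$ rational lines and only $231$ secants, so some rational line misses all the points. The planes through it give $6\mid22$, which is absurd.
\end{proof}

\section{The monodromy of special curves}

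In this section we prove three lemmas on curves with small monodromy. The first one recovers a group of automorphisms of $\tilde C$ from a rational operation, in the spirit of Weil's theorem on group chunks.

\begin{lemma}\label{L:aff}
Let $d\ge8$. Suppose that $X=\{P_a\mid a\in\FF_q^m\}$, with $q$ any prime power and $m\ge2$, and that $G\subset\mathrm{A\Gamma L}_m(q)$. Suppose also that three points of $X$ are collinear if and only if their indices are, and that points with coplanar indices are coplanar. Then $X$ is a projected finite space.
\end{lemma}
\begin{proof}
Let $a,b,c$ be not collinear. The point $P_{c+b-a}$ is fixed by the stabilizer of $P_a,P_b,P_c$, so it is defined over $K(P_a,P_b,P_c)$. It lies in the plane of these points, so it is algebraic over $k(P_a,P_b,P_c)$. By Lemma \ref{L:trans} there is therefore a rational map $\phi:\tilde C^3\dashrightarrow\tilde C$ over $k$, the same for all triples, with $P_{c+b-a}=\phi(P_a,P_b,P_c)$.

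Put $\sigma_{ab}=\phi(P_a,P_b,\cdot)$. Since $P_c$ is generic over $k(P_a,P_b)$ and is fixed by $\sigma_{ba}\sigma_{ab}$, the map $\sigma_{ab}$ is an automorphism of $\tilde C_{\bar K}$. It is not defined over $k$, because $(P_c,P_{c+b-a})$ is generic in $C^2$. So $\tilde C$ has genus $0$ or $1$. In genus $1$ all the $\sigma_{ab}$, being conjugate over $k$, induce the same automorphism $\iota$ of the Jacobian.

If $b-a=b'-a'$, then $\sigma_{ab}$ and $\sigma_{a'b'}$ agree on at least $d-2q\ge3$ points, so they coincide in both cases. Thus $\sigma_{ab}=\sigma_v$ depends only on $v=b-a$, and it acts on all of $X$ as the translation by $v$. A nontrivial automorphism has at most four fixed points, so $v\mapsto\sigma_v$ is a homomorphism. In genus $1$ this gives $\iota^2=\iota$. Then $\sigma_v$ is the translation by a torsion point and is defined over $k$, a contradiction.

So $\tilde C=\PP^1$, and the $\sigma_v$ form a noncyclic elementary abelian subgroup of $\mathrm{PGL}_2(\bar K)$ of order at least $8$. Such a group is a $p$-group, and its nontrivial elements have the same unique fixed point. This point is algebraic over each of $k(P_a,P_b)$, $k(P_a,P_c)$, $k(P_b,P_c)$, hence is defined over $k$. Choose a coordinate $t$ on $\tilde C$ for which it is $\infty$. Then $X=t_0+V$ for a finite additive subgroup $V\subset\bar K$.

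Let $C$ be parametrized by coprime polynomials $f_i\in k[t]$ and let $H$ be $\sum h_ix_i=0$. The polynomial $\sum h_if_i$ is proportional to $\prod_{v\in V}(t-t_0-v)$, so it is a combination of $1,t,t^p,t^{p^2},\dots$. The $h_i$ are linearly independent over $k$, so the same holds for each $f_i$. Hence $v\mapsto(f_i(t_0+v))_i$ is an $\FF_p$-affine map, and it gives the required projection.
\end{proof}

For the rest of the section $C$ is strange, and its tangent lines pass through $O=(0:\dots:0:1)$. Let $\mu\ge0$ be the multiplicity of $C$ at $O$, and let $C'\subset\PP^n$ be the projection of $C$ from $O$. This projection has inseparable degree $r>1$, and the functions $x_i/x_0$, $i\le n$, are $r$-th powers in $k(C)$. Let $N'=\deg C'$ and let $N$ be the product of $N'$ and the separable degree, so that $d=\mu+rN$. The projection identifies $H$ with $\PP^n$, and then $X\subset C'$.

Let $\ell=\sum_{i\le n}\ell_ix_i$ and $\lambda=x_{n+1}+\sum_{i\le n}\lambda_ix_i$ have indeterminate coefficients. Put $k_0=\overline{k(\ell_i)}$ and $k_1=\overline{k_0(\lambda_i)}$, and consider
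\[
f=\ell/\lambda:\tilde C_{k_1}\to\PP^1.
\]
For an indeterminate $\epsilon$ the hyperplane $\ell=\epsilon\lambda$ is generic over $k$. So we identify $X$ with the fibre of $f$ over $\epsilon$, taken in an algebraic closure of $k_1((\epsilon))$, and the monodromy group of $f$ with a subgroup of $G$.

The zeros of $f$ are the points over $O$, of total order $\mu$, and $N$ generic points $P_1,\dots,P_N$ of $C$, each of order $r$. Let $X_i\subset X$ consist of the $r$ points that specialize to $P_i$. We number the points so that $P_1,\dots,P_{N'}$ have distinct images in $C'$. The computation below extends to several points at once the local analysis of \cite[\S3]{Kad}.

\begin{lemma}\label{L:cluster}
There are vectors $w_i\in k_0^{n+2}$ representing the $P_i$, and bijections $X_i\cong\FF_r$, with the following property. Let $W$ be the $\FF_r$-span of the $w_i$. Then there are a subgroup $J\subset G$ and a surjective homomorphism $J\to W^*$, $g\mapsto\xi_g$, such that $g$ acts on each $X_i$ as the translation by $\xi_g(w_i)$.

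If no three points of $X$ are collinear, then no three of $P_1,\dots,P_{N'}$ are.
\end{lemma}
\begin{proof}
Write $\ell/x_0=u^r$ with $u\in k_0(C)$, so that $u$ is a local parameter at each $P_i$. The differential of $\lambda/x_0$ is that of $x_{n+1}/x_0$, which is nonzero and defined over $k$. Hence near $P_i$ the equation $f=\epsilon$ reads
\begin{equation}\label{E:loc}
u^r=\epsilon\,\bigl(a_i+b_iu+u^2\psi_i(u)\bigr),\qquad a_i=(\lambda/x_0)(P_i)\ne0,\quad b_i\in k_0^*,
\end{equation}
with $\psi_i\in k_1[[u]]$. Choose $\beta_i$ and $\eta$ with $\beta_i^{r-1}=b_i$ and $\eta^{r-1}=\epsilon$. Let $w_i$ be the representative of $P_i$ with $x_0=\beta_i^{-r}$. Then $y=u/(\beta_i\eta)$ satisfies
\[
y^r-y=\frac{\lambda(w_i)}{\eta}+\frac{u^2\psi_i(u)}{\beta_i^r\eta}.
\]
If $\epsilon$ has valuation $1$, then $u$ has valuation $1/r$ at the points of $X_i$. So $u^2/\eta$ has positive valuation if $r>2$, and it has residue $a_i$ if $r=2$. Thus the last term has a residue $\gamma_i\in k_1$ which is the same for all the points of $X_i$. By Hensel's lemma, $y$ is congruent modulo the maximal ideal to a unique root of
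\[
Y^r-Y=\lambda(w_i)/\eta+\gamma_i.
\]
This gives a map from $X_i$ to the set of roots, which is equivariant for the absolute Galois group $\Gamma$ of $k_1((\eta))$. The roots have valuation $1/r$ times that of $\eta^{-1}$, so $\Gamma$ is transitive on them and the map is bijective.

For $w\in W$ let $\chi_w:\Gamma\to\FF_r$ be the Artin--Schreier character of $Y^r-Y=\lambda(w)/\eta$. As $k_1$ is algebraically closed, $\Gamma$ acts on $X_i$ through $\chi_{w_i}$. The map $w\mapsto\chi_w$ is $\FF_r$-linear, so we get a homomorphism $\Gamma\to W^*$. Since $\lambda$ is injective on $k_0^{n+2}$, the character $\chi_w$ is surjective for $w\neq0$. Every nonzero homomorphism $W^*\to\FF_p$ is the trace of the evaluation at some $w\ne0$, so $\Gamma\to W^*$ is surjective. We take for $J$ the image of $\Gamma$ in $G$.

Finally let $i<j\le N'$. The hyperplanes through $O,P_i,P_j$ form a $\PP^{n-2}$ containing $\{\ell=0\}$, which has transcendence degree $n$ over $k$. So $(P_i,P_j)$ is generic in $C^2$. If no three points of $X$ are collinear, then by Lemma \ref{L:trans} the line $P_iP_j$ contains no further point of $C$.
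\end{proof}

\begin{lemma}\label{L:cusp}
Either $rN\le\varphi$ or $rN\ge d-\varphi+r$.
\end{lemma}
\begin{proof}
Suppose first that $f$ ramifies at a point $R$ with $\ell(R)\ne0$. Choose $j\le n$ with $x_j(R)\ne0$. The differential of $1/f$ is $x_j/\ell$ times that of $x_{n+1}/x_j$. So $R$, like every such ramification point, lies over a point $Q\ne O$ of $C(k)$. Let $\mu_Q$ be the multiplicity of $C$ at $Q$. The member of the pencil through $Q$ is a generic hyperplane through $Q$. It meets $C$ at $Q$ with multiplicity $\mu_Q$ and contains no other point of $C(k)$. So the inertia group at $f(R)$, which is nontrivial, fixes $d-\mu_Q$ points of $X$, and $\mu_Q\ge d-\varphi$. A general hyperplane through $O$ and $Q$ meets $C$ at a further point with multiplicity at least $r$. Hence $rN=d-\mu\ge\mu_Q+r\ge d-\varphi+r$.

Now suppose that $f$ ramifies only over $0$, and let $I$ be the inertia group there. At a point with ramification index $e$ and different exponent $\delta$, the permutation representation of $I$ on the $e$ nearby points has Swan conductor $\delta-e+1$. By \eqref{E:loc} we have $\delta=e=r$ at $P_i$, so the Swan conductor of $X_i$ is $1$. By the Hurwitz formula the Swan conductor of $X$ is
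\[
2g(\tilde C)-2+d+\#f^{-1}(0)\ge d-2+N.
\]
So the $\mu$ points outside $\bigcup X_i$ have Swan conductor at least $d-2$, which exceeds $\mu$ since $rN\ge4$. The Swan conductor is the sum of the breaks, counted with multiplicity \cite[Ch.\ 1]{Katz}. Hence for some $v>1$ the upper ramification group $I^v$ acts nontrivially on these $\mu$ points and trivially on all the $X_i$. This gives $rN\le\varphi$.
\end{proof}

\section{Hypersurfaces of least degree}

We start with the general member. The key step is the usual matrix proof of Fisher's inequality for block designs.

\begin{theorem}\label{T:general}
The general minimal hypersurface containing $X$ is irreducible and is smooth at the points of $X$. For $j>s$ the general hypersurface of degree $j$ containing $X$ is irreducible, unless the minimal hypersurface is unique and is contained in all of them.
\end{theorem}
\begin{proof}
Let $j\ge s$ and let $\Phi$ be the greatest common divisor of the forms of degree $j$ vanishing on $X$. It divides every minimal form $F$, and its zero set is Galois invariant.

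Suppose that $\Phi$ is not constant. By minimality it vanishes at some point of $X$, hence at all of them. So $\Phi=F$ defines the only minimal hypersurface, and we must show that it is irreducible. Otherwise each of its $m\ge2$ components contains some, but not all, of the points of $X$. As $G$ is $2$-transitive, each point lies on the same number $\rho$ of components, and each pair of points on the same number $\rho'<\rho$. The $d\times m$ incidence matrix $M$ is such that $MM^{\mathsf T}$ has $\rho$ on the diagonal and $\rho'$ elsewhere. This matrix is positive definite, so $d\le m\le s$. But $X$ lies on $\lceil d/2\rceil<d$ hyperplanes, a contradiction.

Suppose that $\Phi$ is constant and the general form is reducible, and apply Theorem \ref{T:BK}. If $j>s$, the ratios of our forms include the $x_i/x_0$, which excludes both alternatives. If $j=s$, the forms are not $p$-th powers, so they are of the form $\phi_i(U,V)$. The $\phi_i$ have no common zero, so $U$ and $V$ vanish on $X$. This contradicts the minimality of $s$.

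Finally, if all minimal hypersurfaces were singular at one point of $X$, they would be singular at all of them. The partial derivatives of $F$ would vanish on $X$, hence identically, which is impossible for a reduced form.
\end{proof}

By B\'ezout's theorem we deduce:
\begin{equation}\label{E:Bez}
\text{if $n=2$ and some minimal curve is reducible, then } d\le s^2.
\end{equation}

\begin{theorem}\label{T:every}
Let $X\subset\PP^n$ be the generic hyperplane section of a nondegenerate integral curve of degree $d$, and let $s$ be the least degree of a hypersurface containing $X$.
\begin{enumerate}
\item If $d<\binom{n+s-1}{n}+n$, some minimal hypersurface is reducible.
\item If $d\ge\binom{n+s-1}{n}+n$ and $X$ is not a projected finite space, every minimal hypersurface is irreducible.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), take a hyperplane through $n$ points of $X$ and a hypersurface of degree $s-1$ through the others. For (2), suppose that a minimal form $F$ is reducible.

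\begin{claim}\label{C:lgp}
$X$ is in linear general position, and so $G$ is $(n+1)$-transitive.
\end{claim}
By Lemma \ref{L:trans} we can apply Theorem \ref{T:Kan} to the matroid of $X$. Suppose that it is not uniform. If it is a truncated projective geometry, then $X$ is a projected finite space by Theorem \ref{T:emb}(1). If it is a truncated affine geometry, then either its lines have at least three points or its rank is at least $4$. So $d\ge8$ and $G$ consists of semiaffine maps, and Lemma \ref{L:aff} gives the same conclusion. The Steiner systems are excluded by Lemma \ref{L:Witt}. The unital has $n=2$, $d=65$ and $s\le5$ by Theorem \ref{T:emb}(2), against \eqref{E:Bez}.

\begin{claim}\label{C:four}
$F$ has no linear factor, so $s\ge4$. Moreover $G\not\supset A_d$ and $C$ is strange.
\end{claim}
For each $j<s$ the set $X$ contains $\binom{n+j}{n}$ points lying on no hypersurface of degree $j$. Therefore:
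\begin{equation}\label{E:hom}
\begin{gathered}
\text{if $G$ is transitive on the subsets of $\nu$ points, and one of them}\\
\text{lies on a hypersurface of degree $j<s$, then }\nu<\tbinom{n+j}{n}.
\end{gathered}
\end{equation}
If $F$ had a linear factor, the other factor would vanish on at least $d-n$ points. This contradicts \eqref{E:hom} with $\nu=d-n$ and $j=s-1$. If $G\supset A_d$ and $F$ has factors of degrees $j$ and $s-j$, then \eqref{E:hom} and convexity give
\[
d\le\binom{n+j}{n}+\binom{n+s-j}{n}-2\le\binom{n+s-1}{n}+n-1,
\]
which is false. So $C$ is strange by Theorem \ref{T:Kad}.

\medskip
We now have $d\ge\binom{n+3}{3}+n$. The list of $3$-transitive groups and Lemma \ref{L:aff} leave only these cases:
\begin{itemize}
\item $n=2$, $d\ge12$, and $G$ is contained in $\mathrm{P\Gamma L}_2(d-1)$ or is one of the Mathieu groups listed in \S2;
\item $n=3$ and $G=M_{23}$ or $M_{24}$.
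\end{itemize}
We use the notation of \S3. Since $X\subset C'$, for $n=2$ we have $N'\ge s\ge4$ and $d\le N'^2$. For $n=3$ we have $N'\ge7$, because an integral space curve of degree at most $6$ lies on a cubic surface.

Let $\kappa=\dim_{\FF_r}W$. By Lemma \ref{L:cluster} any three of $w_1,\dots,w_{N'}$ are independent. So $\kappa\ge3$, and the bounds for arcs in a finite plane show that
\begin{equation}\label{E:arc}
\text{if }\kappa=3,\text{ then }N'\le4\text{ for }r=2,3\text{ and }N'\le6\text{ for }r=4.
\end{equation}
Some nonzero element of $W^*$ vanishes on $\kappa-1$ of the $w_i$, so that
\begin{equation}\label{E:fix}
r(\kappa-1)\le\varphi.
\end{equation}

\begin{claim}
$G$ is not contained in $\mathrm{P\Gamma L}_2(d-1)$, and $d\ne12$.
\end{claim}
In $\mathrm{P\Gamma L}_2$ the pointwise stabilizer of three points is cyclic. The subgroup of $J$ fixing $X_1$ pointwise maps onto $\FF_r^{\kappa-1}$, which is not cyclic, so $r=2$. The subgroup fixing $X_1\cup X_2$ pointwise maps onto $\FF_2^{\kappa-2}$, so $\kappa=3$. Then $N'=4$ and $12\le d\le16$, so the prime power $d-1$ is $11$ or $13$. Hence $\varphi\le2$, against \eqref{E:fix}.

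If $d=12$, then $\varphi\le4$, so again $r=2$, $\kappa=3$ and $N'=4$. As $N'$ divides $N$ and $2N\le12$, we get $rN=8$. This contradicts Lemma \ref{L:cusp}.

\begin{claim}
$n=2$, $G=M_{24}$, $r=4$, $\kappa=3$ and $N=N'\le6$. Moreover $X_i\cup X_j$ is an octad for $i\ne j$.
\end{claim}
We are left with $22\le d\le24$, so $N'\ge5$ and $\varphi\le8$. By \eqref{E:fix} and \eqref{E:arc}, either $r=2$ and $\kappa\ge4$, or $r=4$ and $\kappa=3$.

Let $r=2$. Since $2N>\varphi$, Lemma \ref{L:cusp} gives $2N\ge d-\varphi+2$. If $G=M_d$, then $N\ge9$. Each $w_i$ is killed by at least $7/15$ of the nonzero elements of $W^*$, and $9\cdot7/15>4$. So some $g\neq1$ fixes at least $10$ points, which is impossible. If $G=M_{22}.2$, then $N\ge8$ and the image of $J\cap M_{22}$ in $W^*$ has order at least $8$. Each $w_i$ is killed by at least $3/7$ of its nonzero elements, and $8\cdot3/7>3$. So some $g\ne1$ in $M_{22}$ fixes at least $8$ points, which is impossible too.

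Thus $r=4$ and $N'\le6$, which forces $n=2$ and $N=N'$. Four elements of $W^*$ kill two given vectors $w_i,w_j$, and $M_d$ has index at most $2$ in $G$. So some $g\ne1$ in $M_d$ fixes the eight points of $X_i\cup X_j$. Hence $d=24$ and these points form an octad.

\begin{claim}
$F$ is a product of two cubics, and $N=6$.
\end{claim}
Suppose that a conic, necessarily smooth, meets $X$ in a set $B$ of at least six points. As $B\ne X$, some $gB$ is different from $B$. Then $|B\cap gB|\le4$, so $|B|\le14$. The set $B$ is stable under the pointwise stabilizer of five of its points, so it is an octad. Thus the conic through any five points of $X$ cuts out their octad, and the Veronese image of $X$ represents $S(5,8,24)$. This contradicts Lemma \ref{L:Witt}.

So, if $F$ had a quadratic factor, $19$ points would lie on a curve of degree $s-2\le4$, against \eqref{E:hom}. Since $s\le N\le6$ and $F$ has no linear factor, the claim follows.

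\medskip
In particular some set $B\subset X$ of $12$ points lies on a cubic. We get a contradiction by specializing to the plane $H_0=\{\ell=0\}$. Let $L_i$ be the line $OP_i$. These six lines are distinct, and $L_i$ contains the subscheme $4P_i$ of $C$, because $r=4$. Since $\kappa=3$, the $P_i$ are six points of a subplane $\PP^2(\FF_4)$ of $H_0$, no three collinear.

\begin{claim}\label{C:three}
If $g\in G$ and $gB\supset X_1$, then $gB$ is the union of three of the $X_i$.
\end{claim}
Let $n_i=|gB\cap X_i|$. The flat limit of $gB$ at $\epsilon=0$ is the divisor $\sum n_iP_i$ of $C$, which therefore lies on a cubic of $H_0$. As $n_1=4$, this cubic contains $L_1$. The residual conic contains $\sum_{i\ge2}n_iP_i$, which has degree $8$.

Suppose that $n_i\le2$ for all $i\ge2$. Then the conic passes through four of the $P_i$, and at two of them at least it is tangent to $L_i$. Take these four points as the standard frame of $H_0$. The conic is
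\[
\alpha yz+\beta xz+\gamma xy=0,\qquad\alpha+\beta+\gamma=0.
\]
It is smooth at the four points and, as $p=2$, its tangent lines there pass through $(\alpha:\beta:\gamma)$. So this point is $O$, and $O$ lies on the line $x+y+z=0$. But the other two $P_i$ are $(1:\omega:\omega^2)$ and $(1:\omega^2:\omega)$, with $\omega^2+\omega+1=0$, and they lie on the same line. Then two of the $L_i$ coincide, which is false.

So $n_j\ge3$ for some $j\ge2$, and the conic contains $L_j$. The residual line contains $\sum_{i\ne1,j}n_iP_i$, of degree $8-n_j\ge4$. A line through two of the $P_i$ is none of the $L_i$, so it meets this scheme in degree at most $2$. Hence the scheme is $4P_l$ for some $l$, and $n_j=4$. The claim is proved.

\medskip
Given five points of $B$, choose $g$ sending four of them onto $X_1$. By Claim \ref{C:three} the images of all five lie in an octad $X_1\cup X_j\subset gB$. So $B$ contains the octad through any five of its points, and $\binom85=56$ divides $\binom{12}{5}=792$. This is false, and the theorem follows.
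\end{proof}

\begin{corollary}
If $p=0$, or if $d\not\equiv0,1\pmod p$, then every minimal hypersurface containing $X$ is irreducible if and only if $d\ge\binom{n+s-1}{n}+n$.
\end{corollary}
\begin{proof}
A projected finite space has $q^m$ or $1+q+\dots+q^m$ points.
\end{proof}

\section{Plane sections that are projected finite spaces}

In this section $n=2$. For a power $q>1$ of $p$ we write $[j]=(q^j-1)/(q-1)$, and $x^{(q)}$ denotes the vector of the $q$-th powers of the coordinates of $x$. We first bound $s$ for the spaces of odd dimension. For $a=1$ such curves of degree $q+1$ appear in \cite{Ket}.

\begin{lemma}\label{L:odd}
Let $M:\bar K^{2a+2}\to\bar K^3$ be linear. Some nonzero form of degree at most $[a+1]$ vanishes on $M(\FF_q^{2a+2})$.
\end{lemma}
\begin{proof}
Let $R$ be the space of tuples $(\ell_0,\dots,\ell_a)$ of linear forms on $\bar K^3$ such that $\sum\ell_i\bigl((Mv)^{(q^i)}\bigr)=0$ for all $v\in\FF_q^{2a+2}$. This expression is $\FF_q$-linear in $v$, so $\dim R\ge3(a+1)-(2a+2)=a+1$. Let $R_T$ consist of the tuples supported on $T\subset\{0,\dots,a\}$, and choose a minimal nonempty $T$ with $\dim R_T\ge|T|$.

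For $i\in T$ and $y\in\bar K^3$ let $\theta_i(y)\in R_T^*$ be the functional $(\ell_j)_j\mapsto\ell_i(y)$. For a nonempty $S\subset T$, the images of the $\theta_i$ with $i\in S$ span a space of dimension $\dim R_T-\dim R_{T\setminus S}\ge|S|$. By Rado's theorem on independent transversals \cite{Rado}, there are $y_i$ such that the $\theta_i(y_i)$ are independent. So some coordinate of $\bigwedge_{i\in T}\theta_i(y_i)$ is a nonzero multilinear form in the $y_i$.

Substitute $y_i=x^{(q^i)}$. Distinct monomials remain distinct, by the uniqueness of expansions in base $q$. We obtain a nonzero form of degree $\sum_{i\in T}q^i\le[a+1]$. It vanishes at $x=Mv$, since there $\sum_{i\in T}\theta_i(x^{(q^i)})=0$.
\end{proof}

In even dimension, instead, reducible minimal curves do occur. The difficulty is to bound $s$ from below, and for this we use the Liouville--Mahler argument on the approximation of algebraic power series \cite{Mah}.

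\begin{proposition}\label{P:even}
Let $a\ge1$, $c=[a+1]$ and $h(u)=1+\sum_{j=a+1}^{2a+1}u^{[j]}$. The curve $C$ parametrized by $(1:u:u^c:h(u))$ has degree $[2a+1]$ and $s=c$, and one of its minimal curves is reducible.
\end{proposition}
\begin{proof}
Put $u=t^{q-1}$ and $v=u^c$. The points of $X$ are the $(t:t^q:t^{q^{a+1}})=(1:u:v)$, where $t$ is a nonzero root of a generic combination of $t$, $t^q$, $t^{q^{a+1}}$ and $t\,h(t^{q-1})$. The roots form an $\FF_q$-space $U$ of dimension $2a+1$. By Moore's determinant, a nonzero linear map $\theta:U\to\FF_q$ is a combination of the $t^{q^j}$ with $0\le j\le2a$. We have
\[
t^{q^j}=t\,u^{[j]}\quad(j\le a),\qquad t^{q^{a+1+j}}=t\,u^{[j]}v^{q^j}\quad(j\le a-1).
\]
So $\theta=t\Lambda(u,v)$, where $\Lambda$ is a nonconstant polynomial of degree at most $[a]$. From $\theta^q=\theta$ we see that $X$ lies on the reducible curve $\Lambda\,(u\Lambda^{q-1}-1)=0$, of degree at most $c$.

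It remains to show that $s\ge c$. By semicontinuity it is enough to prove that the reduced plane section $Z$ given by $h(u)=0$ lies on no curve of degree $c-1$. Let $e=[a]$, so that $c=qe+1$, and use coordinates $(z:x:y)=(1:u:v)$. The two curves of degree $c$
\[
yz^{qe}-x^c=0,\qquad z^c+\sum_{j=0}^ax^{[j]}y^{q^j}z^{q(e-[j])}=0
\]
meet in $Z$ and in a scheme $Y$ supported at $x=z=0$. By the Cayley--Bacharach theorem \cite{EGH} we have $h^0(\mathcal I_Z(c-1))=h^1(\mathcal I_Y(c-2))$. So we must show that the monomials in $x,z$ of degree at most $qe-1$ span $\mathcal O_Y$.

Set $y=1$ and $w=z^q$, and give $z$ weight $1$ and $x$ weight $q$. The initial forms of the two equations are $w^e$ and $E=\sum_{j=0}^ax^{[j]}w^{e-[j]}$. It suffices to show that $k[x,w]/(w^e,E)$ is spanned by the monomials
\begin{equation}\label{E:good}
x^iw^{e-1-l},\qquad0\le l\le e-1,\quad i\le ql.
\end{equation}
Indeed their products with $1,z,\dots,z^{q-1}$ have degree at most $qe-1$, and they then span the associated graded ring of $\mathcal O_Y$.

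Consider the part of degree $e-1+\delta$ in $x,w$. The assertion is clear for $\delta\le0$, and for $\delta\ge e$ this part is zero. Let $1\le\delta\le e-1$ and suppose that a nonzero functional on this part kills the monomials \eqref{E:good}. Let $\gamma_l$ be its value on $x^{\delta+l}w^{e-1-l}$, with $\gamma_l=0$ for $l<0$ and for $l\ge e$. The polynomial $Q=\sum\gamma_lT^l$ has a degree $L$ with $(q-1)L\le\delta-1$. Evaluating on $x^{\delta-1-j}w^jE$ we get
\[
\sum_{i\ge1}\gamma_{[i]-1-j}=0\qquad(0\le j\le\delta-1),
\]
where the terms with $i>a$ are zero. Put $\Theta=\sum_{i\ge1}T^{-[i]}\in k((T^{-1}))$. These equations say that $\deg(Q\Theta-P)\le-\delta-1$ for some polynomial $P$, so that
\[
\deg(\Theta-P/Q)\le-qL-2.
\]
Since $\Theta^q-T\Theta+1=0$, the polynomial $Q^q\bigl((P/Q)^q-T\,P/Q+1\bigr)$ has negative degree, so it is zero. But a root in $k(T)$ of this monic equation is a polynomial dividing $1$, and no constant is a root. This contradiction ends the proof.
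\end{proof}

\begin{theorem}\label{T:deg}
Consider the integers
\[
\binom{j+1}{2},\qquad\binom{j+1}{2}+1,\qquad q^2,\qquad\frac{q^{2a+1}-1}{q-1},
\]
where $j\ge2$, $a\ge1$ and $q>1$ is a power of $p$ (the last two are omitted if $p=0$). Each of them is the degree of a nondegenerate integral curve in $\PP^3$ whose generic plane section lies on a reducible minimal curve. Conversely, the degree $d$ of such a curve is one of these integers, unless $p=2$ and $d=2^{2a+1}\ge32$.
\end{theorem}
\begin{proof}
The last two families are given by Example \ref{E:Rath} and Proposition \ref{P:even}. For the first two, take $d$ general points of the plane $x_3=0$ and distinct $t_1,\dots,t_d\in k$. Choose polynomials $f_0,f_1,f_2$ of degree less than $d$ whose values at the $t_i$ represent these points, and let $f_3=\prod(t-t_i)$. The curve $(f_0:f_1:f_2:f_3)$ has degree $d$ and has the given points as a plane section. By semicontinuity $s=j$, and Theorem \ref{T:every}(1) applies.

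Conversely, suppose that a minimal curve is reducible and that $d$ is not in the list. Then $d\ge\binom{s+1}{2}+2$, and by Theorem \ref{T:every} the set $X$ is a projection of $\PP^m(\FF_q)$ or $\AF^m(\FF_q)$ with $m=2a+1\ge3$. Lemma \ref{L:odd} gives $s\le[a+1]$. In the projective case
\[
d=[a+1](q^{a+1}+1)>s^2,
\]
and in the affine case with $q\ge3$
\[
d=q^{2a+1}\ge\frac{q^{2a+2}}{(q-1)^2}>s^2.
\]
Both contradict \eqref{E:Bez}, so $q=2$ and $d=2^{2a+1}$.

Finally let $d=8$, so that $s\le3$. All the secant lines of $X$ contain the same number $\nu<8$ of its points, and $\nu-1$ divides $7$. So $X$ is in linear general position, and the argument of Claim \ref{C:four} gives $s\ge4$, a contradiction.
\end{proof}

We do not know whether the degrees $2^{2a+1}\ge32$ occur for $p=2$. By the proof above, the plane section of such a curve would be a projection of $\AF^{2a+1}(\FF_2)$.

\end{document}
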